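\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\epsilon}
\newcommand{\vu}{\vec u}
\newcommand{\vU}{\vec U}
\newcommand{\vw}{\vec w}
\newcommand{\vq}{\vec q}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bD}{\mathbb D}
\newcommand{\tS}{\widetilde{\mathbb S}}
\newcommand{\tq}{\tilde q}
\newcommand{\tp}{\tilde p}
\newcommand{\ts}{\tilde s}
\newcommand{\Grade}{\nabla_\epsilon}
\newcommand{\Dive}{\operatorname{div}_\epsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
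\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\Tay}{\mathsf T}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\intO}[1]{\int_\Omega #1\dd x}
\newcommand{\intQ}[1]{\int_0^\tau\!\!\int_\Omega #1\dd x\dd t}

\title{A short proof of the thin-layer limit for the rotating
Navier--Stokes--Fourier--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ducomet, Caggio, Ne\v casov\'a and Pokorn\'y showed that weak solutions of the
rotating Navier--Stokes--Fourier--Poisson system in a layer
$\omega\times(0,\ep)$ approach the strong solution of the planar system as
$\ep\to0$. We give a short, self-contained proof. It needs no a priori
estimates and no splitting of the remainder into essential and residual parts,
and it treats viscosity and heat conduction by one computation. It also removes
the condition on the vertical gravity and, for a self-gravitating fluid, relaxes
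$\gamma\ge\frac{12}5$ to $\gamma>2$. For an external field and $\gamma>2$, we
state as a hypothesis a uniform bound on the force which the original proof
takes for granted.
\end{abstract}

\section{Introduction}\label{i}

An accretion disk is a rotating body of gas whose thickness is small compared
with its diameter, and it is commonly described by two-dimensional equations.
To justify this description, one starts from a fluid in the layer
$\Omega_\ep=\omega\times(0,\ep)$, where $\omega\subset\R^2$ is a bounded
Lipschitz domain and $0<\ep\le1$, and lets $\ep$ tend to zero. The density
$\vr$, the velocity $\vu$ and the temperature $\vt$ obey
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p=\Div\bS+\vr\vec f,\qquad
\vec f=\nabla\big(\phi_\ep+|\vec\chi\times\vec x|^2\big)-\vec\chi\times\vu,
\label{i2}\\
\partial_t(\vr s)+\Div(\vr s\vu)+\Div\frac{\vq}{\vt}=\Sigma,\qquad
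\Sigma=\frac1\vt\Big(\bS:\nabla\vu-\frac{\vq\cdot\nabla\vt}{\vt}\Big).
\label{i3}
\end{gather}
Here $p$ is the pressure, $s$ the specific entropy, $\vec\chi=\chi\vec e_3$ the
constant rotation vector and $\phi_\ep$ the gravitational potential. The viscous
stress and the heat flux are
\begin{equation}\label{i4}
\bS=2\mu(\vt)\bD\vu,\qquad
\bD\vu=\tfrac12\big(\nabla\vu+(\nabla\vu)^T\big)-\tfrac13\Div\vu\,\mathbb I,
\qquad \vq=-\kappa(\vt)\nabla\vt .
\end{equation}
The fluid adheres to the lateral wall and slips along the top and the bottom.
The whole boundary is thermally insulated.

The limit $\ep\to0$ is the subject of the paper of B.~Ducomet, M.~Caggio,
\v S.~Ne\v casov\'a and M.~Pokorn\'y \cite{DCNP}; we refer throughout to its
arXiv version. Related reductions were carried out in \cite{BeFN,MN,DNPR} for
barotropic fluids and in \cite{BKM} for a heat conducting fluid in a pipe. All
these works use the relative entropy method of C.~Dafermos \cite{D}. So do we:
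the functional, its coercivity and the test functions in Section~\ref{nsl} are
those of E.~Feireisl and A.~Novotn\'y \cite{FNbook,FN}.

The proof in \cite{DCNP} first derives uniform bounds. It then estimates eleven
remainder terms, using essential and residual sets, and passes to the limit in
singular integrals for the force. Finally it splits the viscosity into monomials
and the temperature range into two cases, and it refers to \cite{FN} for the
heat flux. Our aim is to replace these steps by three observations.
\begin{enumerate}
\item If all cancellations are made before anything is estimated, the remainder
is visibly quadratic, and the dissipation factorizes in terms of the ratio of
the two temperatures. One pointwise lemma then controls both.
\item The gravitational force need not converge to the planar force. The
difference of the potentials is a test function for the continuity equation,
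and this eliminates its vertical derivative.
\item Osgood's lemma tolerates superlinear terms, so no uniform bounds are needed
beforehand.
\end{enumerate}
These devices have antecedents. Relative entropy identities with a quadratic
remainder, and squares of the kind used in Section~\ref{prIII}, occur in
C.~Christoforou and A.~Tzavaras \cite{CT}; see also \cite{BrFN,FN21}. Writing the
work of a potential force as a time derivative is customary in the energy
balance \cite{FNbook}. The choice of a Lebesgue exponent in \eqref{r2} is the
trick of V.~Yudovich \cite{Y}. Our contribution is to combine them into a short
proof for weak solutions, uniformly in the thickness.

Section~\ref{m} contains the hypotheses and the theorem. The relative entropy
inequality is derived in Section~\ref{nsl}, and the theorem is proved in
Section~\ref{pr}.

\section{Hypotheses and the target system}\label{m}

\subsection{Thermodynamic concept}\label{mI}

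The constitutive assumptions are those of \cite{DCNP}. With $\gamma>\frac32$,
$a>0$ and $Z=\vr\vt^{-1/(\gamma-1)}$, the pressure, the internal energy and the
entropy are given by
\begin{equation}\label{m1}
p=\vt^{\frac\gamma{\gamma-1}}P(Z)+\frac a3\vt^4,\qquad
\vr e=\frac{\vt^{\frac\gamma{\gamma-1}}P(Z)}{\gamma-1}+a\vt^4,\qquad
\vr s=\vr M(Z)+\frac{4a}3\vt^3 .
\end{equation}
Here $P\in C^1([0,\infty))\cap C^2((0,\infty))$, $P(0)=0$, $P'>0$ on
$[0,\infty)$, and
\begin{equation}\label{m2}
0<-ZM'(Z)=\frac{\gamma P(Z)-ZP'(Z)}{(\gamma-1)Z}\le C,\qquad
\lim_{Z\to\infty}\frac{P(Z)}{Z^\gamma}=p_\infty>0,\qquad
\lim_{Z\to\infty}M(Z)=0 .
\end{equation}
Thus $p,e,s\in C^2((0,\infty)^2)$, and the relations of Gibbs and Maxwell hold:
\begin{equation}\label{gibbs}
\vt\dd s={\rm d}e+p\dd(1/\vr),\qquad \partial_\vt p=-\vr^2\partial_\vr s .
\end{equation}
The transport coefficients are
\begin{equation}\label{m3}
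\mu(\vt)=\mu_0+\mu_1\vt,\qquad
\kappa(\vt)=\kappa_0+\kappa_2\vt^2+\kappa_3\vt^3,\qquad \mu_i,\kappa_i>0 .
\end{equation}

\subsection{Scaling}\label{mII}

Write the points of $\Omega_\ep$ as $(x_h,\ep x_3)$, with
$x=(x_h,x_3)\in\Omega=\omega\times(0,1)$. From now on the operators $\nabla$ and
$\Div$ in (\ref{i1}--\ref{i4}) are replaced by
$\Grade=(\nabla_h,\ep^{-1}\partial_{x_3})$ and $\Dive$. We write $\|\cdot\|_k$
for the norm of $L^k(\Omega)$ and $k'=k/(k-1)$. There are two regimes, each with
its own limit potential $\phi_h$.

\medskip\noindent
{\it Self-gravitation} ($\alpha=1$, Froude number $\sqrt\ep$). Denoting by $r$
the limit density, we have
\begin{equation}\label{self}
\phi_\ep=\cG_\ep[\vr],\quad \phi_h=\cG_0[r],\qquad
\cG_\ep[v](x)=G\int_\Omega
\frac{v(y)\dd y}{\sqrt{|x_h-y_h|^2+\ep^2(x_3-y_3)^2}} .
\end{equation}

\noindent
{\it External field} ($\alpha=0$, Froude number $1$). For a given function $g$,
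\begin{equation}\label{ext}
\phi_\ep(x)=\Phi(x_h,\ep x_3),\quad \phi_h(x_h)=\Phi(x_h,0),\qquad
\Phi(z)=G\int_{\R^3}\frac{g(y)}{|z-y|}\dd y .
\end{equation}
Put $p_\gamma=\max\{1,\frac{6\gamma}{7\gamma-6}\}$ and
$q_\gamma=\frac{6\gamma}{5\gamma-6}>\gamma'$. As in \cite{DCNP}, we suppose that
\begin{equation}\label{g1}
g\in L^{p_\gamma}(\R^3),\qquad
\int_{\R^3}\Big(\frac{|g(y)|}{|z-y|}+\frac{|g(y)|}{|z-y|^2}\Big)\dd y<\infty
\quad\text{for }z\in\omega\times[0,\ep].
\end{equation}
The proof in \cite{DCNP} treats the resulting force as bounded independently of
$\ep$. We need this only for $\gamma>2$, and only in the following form (see
Remark~\ref{re2}):
\begin{equation}\label{g2}
\text{if }\gamma>2,\text{ then}\qquad
\limsup_{\ep\to0}\|\Grade\phi_\ep\|_{q_\gamma}<\infty .
\end{equation}

In \cite{DCNP} the three-dimensional force is printed with the sign opposite to
that in the target system. We use the attractive sign in both.

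\subsection{Weak formulation}\label{mIII}

Let $W^{1,2}_{0,n}$ consist of the fields in $W^{1,2}(\Omega;\R^3)$ that vanish
on $\partial\omega\times(0,1)$ and whose third component vanishes on
$\omega\times\{0,1\}$. Put $D_u=\partial_t+\vu\cdot\Grade$.

\begin{Definition}\label{d1}
A weak solution is a triple $(\vr,\vu,\vt)$ with $\vr\ge0$ and $\vt>0$ a.e.,
\begin{gather*}
\vr\in C_{\rm weak}([0,T];L^\gamma(\Omega)),\qquad
\vr\vu\in C_{\rm weak}([0,T];L^{\frac{2\gamma}{\gamma+1}}(\Omega;\R^3)),\\
\vu\in L^2(0,T;W^{1,2}_{0,n}),\qquad
\vt\in L^\infty(0,T;L^4(\Omega))\cap L^2(0,T;W^{1,2}(\Omega)),
\end{gather*}
such that the integrands below are integrable on $(0,T)\times\Omega$ and, for
a.a. $\tau\in(0,T)$,
\begin{align}
\Big[\intO{\vr\varphi}\Big]_0^\tau&=\intQ{\vr D_u\varphi},\label{w1}\\
\Big[\intO{\vr\vu\cdot\vec\varphi}\Big]_0^\tau
&=\intQ{\big(\vr\vu\cdot D_u\vec\varphi+p\Dive\vec\varphi
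-\bS:\Grade\vec\varphi+\vr\vec f\cdot\vec\varphi\big)},\label{w2}\\
\Big[\intO{\vr s\varphi}\Big]_0^\tau
&\ge\intQ{\Big(\vr sD_u\varphi+\frac{\vq}{\vt}\cdot\Grade\varphi
+\Sigma\varphi\Big)}\qquad(\varphi\ge0),\label{w3}\\
\Big[\intO{\big(\tfrac12\vr|\vu|^2+\vr e\big)}\Big]_0^\tau
&=\intQ{\vr\vec f\cdot\vu}.\label{w4}
\end{align}
The test functions are smooth on $[0,T]\times\overline\Omega$, with
$\vec\varphi(t)\in W^{1,2}_{0,n}$. The values at $t=0$ are computed from the
initial data.
\end{Definition}

These relations follow from the formulation in \cite{DCNP} by cutting off the
test functions in time. The renormalized continuity equation will not be used.

\subsection{Target system}\label{mIV}

Let $r,\vec V,\Theta$ be functions of $(t,x_h)$. Put $\vU=(\vec V,0)$ and
$D=\partial_t+\vec V\cdot\nabla_h$. A tilde marks a quantity evaluated at
$(r,\vU,\Theta)$; for instance $\tp=p(r,\Theta)$, $\tS=2\mu(\Theta)\bD\vU$ and
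$\tq=-\kappa(\Theta)\Grade\Theta$. The planar system can be written as
\begin{gather}
Dr=-r\Dive\vU,\label{t1}\\
rD\vU+\Grade\tp=\Dive\tS
+r\Grade\big(\phi_h+|\vec\chi\times\vec x|^2\big)-r\vec\chi\times\vU,\label{t2}\\
\Theta rD\ts=\tS:\Grade\vU-\Dive\tq,\label{t3}
\end{gather}
with $\vec V=\vec0$ and $\partial\Theta/\partial\vec n=0$ on $\partial\omega$.
Nothing here depends on $\ep$. We have $\tS_{13}=\tS_{23}=0$, the upper
$2\times2$ block of $\tS$ is the planar stress of \cite{DCNP}, and the third
component of \eqref{t2} is trivial.

A strong solution on $[0,T]$ is a solution with $\inf r>0$, $\inf\Theta>0$ and
\begin{equation}\label{class}
r,\vec V,\Theta\in C([0,T];W^{3,2}(\omega)),\quad
\partial_tr\in C([0,T];W^{2,2}(\omega)),\quad
\partial_t\vec V,\partial_t\Theta\in C([0,T];W^{1,2}(\omega)).
\end{equation}
This is the class of \cite[Proposition 2.2]{DCNP}, where $T$ is any time smaller
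than the life span $T_*$. In this class $r,\vU,\Theta$, their spatial gradients
and $\partial_tr$ are bounded, while $D\vU$, $D\Theta$ and $\Dive\tS$ are bounded
in $W^{1,2}(\omega)$.

\subsection{Main result}\label{mV}

With $H_\Theta(\vr,\vt)=\vr e-\Theta\vr s$, define
\begin{gather*}
\cE=H_\Theta(\vr,\vt)-\partial_\vr H_\Theta(r,\Theta)(\vr-r)-H_\Theta(r,\Theta),\\
\cI(\vr,\vu,\vt\,|\,r,\vU,\Theta)=\intO{\Big(\frac12\vr|\vu-\vU|^2+\cE\Big)} .
\end{gather*}

\begin{Theorem}\label{main}
Assume {\rm(\ref{m1}--\ref{m3})}. Let either $\alpha=1$ and $\gamma>2$, or
$\alpha=0$, $\gamma>\frac32$ and {\rm(\ref{g1}--\ref{g2})} hold. Let
$(r,\vec V,\Theta)$ be a strong solution of the target system on $[0,T]$, and let
$(\vr_\ep,\vu_\ep,\vt_\ep)$ be weak solutions whose initial data satisfy
\[
\cI\big(\vr_{0,\ep},\vu_{0,\ep},\vt_{0,\ep}\,|\,r(0),\vU(0),\Theta(0)\big)\to0
\qquad\text{as }\ep\to0 .
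\]
Then
\begin{gather}
\operatorname*{ess\,sup}_{t\in(0,T)}
\cI(\vr_\ep,\vu_\ep,\vt_\ep\,|\,r,\vU,\Theta)\to0,\label{l1}\\
\vu_\ep\to\vU,\quad\vt_\ep\to\Theta,\quad\log\vt_\ep\to\log\Theta
\qquad\text{strongly in }L^2(0,T;W^{1,2}(\Omega)).\label{l2}
\end{gather}
\end{Theorem}

\begin{Remark}\label{re1}
Theorem 2.1 of \cite{DCNP} requires $\gamma\ge\frac{12}5$ if $\alpha=1$, and
$\partial_{z_3}\Phi=0$ on $\omega\times\{0\}$ if $\alpha=0$. Neither condition is
needed here.
\end{Remark}

\begin{Remark}\label{re2}
The bound \eqref{g2} is not listed in the statement of
\cite[Theorem 2.1]{DCNP}, but it is used without proof in Sections 4.1 and 4.2
there. It holds if the standing assumption \eqref{g1} is read as uniform in $z$,
since the force is then bounded. With that reading, Theorem~\ref{main} contains
the theorem of \cite{DCNP} in full. If \eqref{g1} is read only pointwise, then
\eqref{g2} is an additional hypothesis in the case $\alpha=0$, $\gamma>2$, and we
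do not know whether the conclusion holds without it.

The argument of \cite{DCNP} does not cover that situation either, because the
bound can then fail. Suppose that $0\in\omega$, take
$0\ne\zeta\in C_c^\infty(\{|z|<\frac14\})$, and put
\[
\Phi(z)=\sum_{j\ge1}j^{-4}\ep_j^{2-3/p_\gamma}
\zeta\Big(\frac{z-z_j}{\ep_j}\Big),\qquad
\ep_j=4^{-j},\quad z_j=\Big(\frac1j,0,\frac{\ep_j}2\Big).
\]
The $j$-th term of $g=-\Delta\Phi/(4\pi G)$ has norm $O(j^{-4})$ in
$L^1\cap L^{p_\gamma}$. Hence \eqref{g1} holds at every point, and the force
vanishes on $\{z_3=0\}$. Yet for $\ep=\ep_j$ and large $j$ the norm in \eqref{g2}
is at least $cj^{-4}\ep_j^{1-3/p_\gamma+2/q_\gamma}$, which tends to infinity.
\end{Remark}

\section{Relative entropy inequality}\label{nsl}

We drop the index $\ep$ from the weak solution, write $\cI(t)$ for the relative
entropy, and set
\[
\vw=\vu-\vU,\qquad\lambda=\vt/\Theta .
\]
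For a function $h(\vr,\vt)$, let
$\Tay[h]=h-\tilde h-\widetilde{\partial_\vr h}\,(\vr-r)
-\widetilde{\partial_\vt h}\,(\vt-\Theta)$ be its Taylor remainder.

\begin{Proposition}\label{prei}
For a.a. $\tau\in(0,T)$,
\begin{equation}\label{REI}
\boxed{\ \cI(\tau)+\intQ{\cD}\le\cI(0)
+\intQ{\big(\vr\vw\cdot\Grade(\phi_\ep-\phi_h)-R_1-R_2-R_3\big)}\ }
\end{equation}
where
\begin{gather*}
\cD=\Big(\frac{\bS}{\lambda}-\tS\Big):(\Grade\vu-\lambda\Grade\vU)
+\Big(\tq-\frac{\vq}{\lambda^2}\Big)\cdot\Grade\lambda,\\
R_1=\vr\vw\cdot(\vw\cdot\Grade)\vU+\Tay[p]\Dive\vU,\qquad
R_2=\Tay[\vr s]\,D\Theta,\\
R_3=\vw\cdot\Big(\vr(s-\ts)\Grade\Theta+\frac{\vr-r}{r}\Dive\tS\Big).
\end{gather*}
\end{Proposition}

\begin{proof}
By \eqref{gibbs}, the function $\Gamma=\partial_\vr H_\Theta(r,\Theta)$ equals
$\tilde e-\Theta\ts+\tp/r$ and satisfies
${\rm d}\Gamma={\rm d}\tp/r-\ts\dd\Theta$. The integrand of $\cI$ is therefore
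\[
\big(\tfrac12\vr|\vu|^2+\vr e\big)+\vr\big(\tfrac12|\vU|^2-\Gamma\big)
-\vr\vu\cdot\vU-\vr s\Theta+\tp .
\]
To the first four terms we apply \eqref{w4} and (\ref{w1}--\ref{w3}), with the
test functions $\frac12|\vU|^2-\Gamma$, $\vU$ and $\Theta$. These are Lipschitz
in $x$ and have time derivatives in $C([0,T];L^6)$, while
$\vr,\vr\vu,\vr s\in L^\infty(0,T;L^{6/5})$ (see \eqref{growth} for $\vr s$).
They are thus admissible by mollification, after $\vU$ has been cut off near
$\partial\omega$. For the last term we use
$\intO{\partial_t\tp}=\intO{(D\tp+\tp\Dive\vU)}$. It follows that
$\cI(\tau)-\cI(0)$ is at most the integral over $(0,\tau)\times\Omega$ of
\begin{equation}\label{e1}
\vr\vw\cdot(\vec f-D_u\vU)-\vr(s-\ts)D_u\Theta-\frac\vr rD_u\tp+D\tp
-(p-\tp)\Dive\vU-\cD_0,
\end{equation}
where
\[
\cD_0=\Theta\Sigma+\frac{\vq}{\vt}\cdot\Grade\Theta-\bS:\Grade\vU
=\frac{\bS}{\lambda}:(\Grade\vu-\lambda\Grade\vU)
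-\frac{\vq}{\lambda^2}\cdot\Grade\lambda .
\]
Substitute $D_u=D+\vw\cdot\Grade$. By \eqref{t2} and
$\vw\cdot(\vec\chi\times\vw)=0$,
\begin{equation}\label{e2}
\vr\vw\cdot\Big(\vec f-D\vU-\frac{\Grade\tp}{r}\Big)
=\vr\vw\cdot\Grade(\phi_\ep-\phi_h)-\frac\vr r\,\vw\cdot\Dive\tS .
\end{equation}
The thermodynamic terms without $\vw$ satisfy
\begin{equation}\label{e3}
\vr(s-\ts)D\Theta+\frac{\vr-r}{r}D\tp+(p-\tp)\Dive\vU
=\Tay[\vr s]D\Theta+\Tay[p]\Dive\vU+(\vt-\Theta)\,rD\ts .
\end{equation}
Indeed, with subscripts for partial derivatives,
$\vr(s-\ts)=\Tay[\vr s]+r\ts_\vr(\vr-r)+r\ts_\vt(\vt-\Theta)$. Expand $p-\tp$ in
the same way. By \eqref{t1} and $\tp_\vt=-r^2\ts_\vr$, the coefficients of
$\vr-r$ and of $\vt-\Theta$ on the left of \eqref{e3} are, respectively,
\[
r\ts_\vr D\Theta+\frac{\tp_\vr Dr+\tp_\vt D\Theta}{r}+\tp_\vr\Dive\vU=0,
\qquad
r\ts_\vt D\Theta+\tp_\vt\Dive\vU=rD\ts .
\]
By \eqref{e2} and \eqref{e3}, the expression \eqref{e1} equals
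\[
\vr\vw\cdot\Grade(\phi_\ep-\phi_h)-R_1-R_2-R_3
-\big(\cD_0+\vw\cdot\Dive\tS+(\lambda-1)\Theta rD\ts\big).
\]
Finally, insert \eqref{t3} and integrate by parts. There are no boundary terms,
because $\vw\in W^{1,2}_{0,n}$, $\tS_{13}=\tS_{23}=0$ and $\tq\cdot\vec n=0$. We
obtain
\[
\intO{\big(\vw\cdot\Dive\tS+(\lambda-1)\Theta rD\ts\big)}
=\intO{\big(-\tS:(\Grade\vu-\lambda\Grade\vU)+\tq\cdot\Grade\lambda\big)},
\]
and the last integrand is $\cD-\cD_0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pr}

\subsection{Preliminaries}\label{prI}

The positive constants $c,C$ may depend on the strong solution, but not on $\ep$
or on the weak solution. Besides the usual Sobolev and Poincar\'e inequalities,
we use three textbook facts.
\begin{itemize}
\item[(F1)] $\|v\|_{L^m(\omega)}\le Cm\|v\|_{W^{1,2}(\omega)}$ for
$2\le m<\infty$, with $C$ independent of $m$ \cite[Section 7.8]{GT}.
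\item[(F2)] On $L^k(\R^2)$, $1<k<\infty$, the Riesz transform
$\vec{\mathsf R}$ (symbol $i\xi/|\xi|$) is bounded. The Poisson operators
$\mathsf P_b$ (symbol $e^{-|b||\xi|}$) are contractions and tend strongly to the
identity as $b\to0$ \cite[Chapters II, III]{St}.
\item[(F3)] If $\Delta\Phi\in L^k_{\rm loc}(\R^3)$, $1<k<3$, then
$\nabla\Phi\in W^{1,k}_{\rm loc}(\R^3)$ \cite[Section 9.4]{GT}. By the embedding
and trace theorems \cite{AF}, it follows that
$\nabla\Phi\in L^{3k/(3-k)}_{\rm loc}(\R^3)$ and that
$z_3\mapsto\nabla\Phi(\cdot,z_3)$ is continuous with values in
$L^{2k/(3-k)}(\omega)$.
\end{itemize}

All we need from the equation of state is the next lemma. Its first inequality
is a form of the coercivity estimate in \cite{FNbook,FN}.

\begin{Lemma}\label{point}
Let $Q=1+\vr^\gamma+\vt^4$ and $d=\min\{1,|\vr-r|+|\vt-\Theta|\}$. Then
\begin{gather}
Qd^2\le C\cE,\qquad Q\le C(1+\cE),\label{p1}\\
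|\vr-r|+|\vr(s-\ts)|\le CQ^{3/4}d,\label{p2}\\
|\Tay[p]|+|\Tay[\vr s]|+|\Tay[\vr s]|^{4/3}+(1+\vt)|\vt-\Theta|^2\le C\cE .
\label{p3}
\end{gather}
Moreover, $|\vr-r|^k\le C\cE$ whenever $2\le k\le\gamma$.
\end{Lemma}

\begin{proof}
By \eqref{m2}, $P(Z)/Z^\gamma$ decreases, so
$p_\infty Z^\gamma\le P(Z)\le C(Z+Z^\gamma)$. Also
$0\le M(Z)\le C(1+\log^+(1/Z))$. Since $\gamma>\frac32$, this gives
\begin{equation}\label{growth}
\begin{gathered}
1+\vr e\ge cQ,\qquad 0\le p\le C(\vr\vt+\vr^\gamma+\vt^4)\le CQ,\\
0\le\vr s\le C(1+\vr+\vr\log^+\vt+\vt^3)\le CQ^{3/4}.
\end{gathered}
\end{equation}
Hence $\cE=\vr e-\Theta\vr s-\Gamma\vr+\tp\ge cQ-CQ^{3/4}$, which proves
\eqref{p1} when $Q$ exceeds a suitable constant $Q_0$. For $Q\le Q_0$ we use
\eqref{gibbs} to write
\[
\cE=\int_r^\vr(\vr-\xi)\frac{\partial_\vr p(\xi,\Theta)}{\xi}\dd\xi
+\int_\Theta^\vt(\xi-\Theta)\,\partial_\vt(\vr s)(\vr,\xi)\dd\xi .
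\]
As $\partial_\vr p=\vt P'(Z)>0$ and $\partial_\vt(\vr s)\ge4a\vt^2$, this is at
least $c(\vr-r)^2+c(\vt-\Theta)^2$. So \eqref{p1} holds in both cases.

The other claims follow from \eqref{p1} and the bounds
\begin{gather*}
|\vr-r|\le CQ^{1/\gamma}d,\qquad|\vt-\Theta|\le CQ^{1/4}d,\qquad
|\vr(s-\ts)|\le CQ^{3/4}d,\\
|\Tay[p]|\le CQd^2,\qquad|\Tay[\vr s]|\le CQ^{3/4}d^2 .
\end{gather*}
These hold by Taylor's formula if $d\le\frac12\min\{1,\inf r,\inf\Theta\}$, and
by \eqref{growth} otherwise.
\end{proof}

Next we split off the part of $\phi_\ep-\phi_h$ that does not involve the weak
solution:
\begin{equation}\label{split}
\phi_\ep-\phi_h=\psi+\alpha\,\cG_\ep[\vr-r],\qquad
\psi=\begin{cases}\cG_\ep[r]-\cG_0[r]&\text{if }\alpha=1,\\
\phi_\ep-\phi_h&\text{if }\alpha=0.\end{cases}
\end{equation}

\begin{Lemma}\label{grav}
For $1<k<\infty$ we have
\begin{equation}\label{CZ}
\sup_{0<x_3<1}\|\Grade\cG_\ep[v](\cdot,x_3)\|_{L^k(\omega)}\le C_k\|v\|_k .
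\end{equation}
Moreover, $\psi\in C^1([0,T];W^{1,q_\gamma}(\Omega))$ for small $\ep$, and
\[
\eta_\ep:=\sup_{t\in[0,T]}\big(\|\psi\|_{\gamma'}+\|D\psi\|_{\gamma'}\big)\to0 .
\]
\end{Lemma}

\begin{proof}
The Fourier transform of $(|x_h|^2+b^2)^{-1/2}$ is $2\pi e^{-|b||\xi|}/|\xi|$.
Extending $v$ by zero, we get
\begin{equation}\label{poisson}
\Grade\cG_\ep[v](\cdot,x_3)=2\pi G\int_0^1\mathsf P_{\ep(x_3-y_3)}
\big(\vec{\mathsf R},\,-\operatorname{sgn}(x_3-y_3)\big)v(\cdot,y_3)\dd y_3 ,
\end{equation}
and \eqref{CZ} follows from (F2).

Let $\alpha=1$. The regularity of $\psi$ follows from \eqref{poisson}, whose
horizontal part also holds for $\ep=0$. The same formula shows that
$\|\nabla_h\psi\|_2\to0$, uniformly in $t$ because $r([0,T])$ is compact in
$L^2$. The nonnegative kernel $|x_h|^{-1}-(|x_h|^2+b^2)^{-1/2}$ has integral
$2\pi|b|$ over $\R^2$, so $|\psi|+|\partial_t\psi|\le C\ep$. Since $\gamma'<2$,
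we obtain $\eta_\ep\to0$.

Let $\alpha=0$. We first show that $\phi_\ep\to\phi_h$ in measure and that
$\Grade\phi_\ep$ converges in measure. Split the integrals for $\Phi$ and
$\nabla\Phi$ at $z=(x_h,\ep x_3)$ into the parts $|z-y|\ge\ep$ and $|z-y|<\ep$.
On the first part $|(x_h,0)-y|\le2|z-y|$. By \eqref{g1} and dominated
convergence, this part tends to the full integral at $(x_h,0)$. By Fubini's
theorem, the $L^1(\Omega)$ norm of the second part is at most
\[
4\pi G\int_{\{\operatorname{dist}(y,\Omega_\ep)<\ep\}}|g|\dd y\to0 .
\]
Next, $\phi_\ep\in W^{1,q_\gamma}(\Omega)$ and the functions
$|\Grade\phi_\ep|^{\gamma'}$ are equi-integrable. For $\gamma>2$ this follows
from \eqref{g2}. For $\gamma\le2$ it follows from (F3) with $k=p_\gamma$, since
then $\frac{3k}{3-k}=q_\gamma$ and
$\frac{2k}{3-k}=\frac{4\gamma}{5\gamma-6}\ge\gamma'$. By Vitali's theorem the
gradients of $\phi_\ep$ converge in $L^{\gamma'}(\Omega)$. Poincar\'e's
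inequality and the convergence in measure now give $\phi_\ep\to\phi_h$ in
$W^{1,\gamma'}(\Omega)$, so $\eta_\ep\to0$. Finally,
$\nabla_h\phi_h\in L^{q_\gamma}(\omega)$, because all other terms of \eqref{t2}
belong to this space.
\end{proof}

\begin{Remark}
By \eqref{poisson}, the vertical component of $\Grade\cG_\ep[r]$ tends to
$2\pi G(1-2x_3)r$. It does not tend to zero, contrary to what is stated in
\cite[Section 4.2]{DCNP}. This does not affect us, since $D\psi$ contains no
vertical derivative.
\end{Remark}

\subsection{Estimates of the remainder}\label{prII}

Let $\Lambda(y)=y(1+|\log y|)+y^2$, with $\Lambda(0)=0$. This function is
increasing, and $y^k\le\Lambda(y)$ for $1\le k\le2$. By \eqref{p3},
\begin{equation}\label{r1}
\intO{|R_1|}\le C\cI .
\end{equation}
In the class \eqref{class}, $D\Theta$ need not be bounded. We therefore use (F1)
and \eqref{p3} with $m=4+|\log\cI|$, so that $m'\le\frac43$ and
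$\cI^{-1/m}\le3$ (if $\cI=0$, then $R_2=0$):
\begin{equation}\label{r2}
\intO{|R_2|}\le\|D\Theta\|_m\|\Tay[\vr s]\|_{m'}\le Cm\,\cI^{1-1/m}
\le C\Lambda(\cI).
\end{equation}
The functions $\Grade\Theta$ and $\Dive\tS$ are bounded in $L^{12}$, and
$\frac1{12}+\frac16+\frac12+\frac14=1$. So \eqref{p2} and \eqref{p1} give
\begin{equation}\label{r3}
\intO{|R_3|}\le C\|\vw\|_6\|Q^{1/2}d\|_2\|Q^{1/4}\|_4
\le C\|\vw\|_{W^{1,2}}\Lambda(\cI)^{1/2}.
\end{equation}

We turn to the two parts of \eqref{split}. Since
$\vr\vu\in L^2(0,T;L^{q_\gamma'}(\Omega))$, Lemma~\ref{grav} and a density
argument allow us to take $\varphi=\psi$ in \eqref{w1}. As
$\|\vr\|_\gamma\le C(1+\cI)$ by \eqref{p1}, we get
\begin{equation}\label{r4}
\begin{split}
\intQ{\vr\vw\cdot\Grade\psi}
&=\Big[\intO{\vr\psi}\Big]_0^\tau-\intQ{\vr D\psi}\\
&\le C\eta_\ep\Big(1+\cI(0)+\cI(\tau)+\int_0^\tau\cI\dd t\Big).
\end{split}
\end{equation}
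If $\alpha=1$, put $v=\vr-r$, $\vec F=\Grade\cG_\ep[v]$ and
$k=\min\{\gamma,4\}\in(2,4]$. H\"older's inequality on horizontal sections,
\eqref{CZ}, (F1) and the last claim of Lemma~\ref{point} yield
\begin{equation}\label{r5}
\begin{split}
\intO{\vr|\vw||\vec F|}
&\le C\|\vw\|_2\|\vec F\|_2+\int_0^1\|\vw\|_{L^{k/(k-2)}(\omega)}
\|v\|_{L^k(\omega)}\|\vec F\|_{L^k(\omega)}\dd x_3\\
&\le C\|\vw\|_{W^{1,2}}\big(\|v\|_2+\|v\|_k^2\big)
\le C\|\vw\|_{W^{1,2}}\Lambda(\cI)^{1/2}.
\end{split}
\end{equation}

\subsection{Dissipative terms}\label{prIII}

Put $\mathbb X=\bD\vu-\lambda\bD\vU$ and $\vec Y=\Grade\lambda/\lambda$. Since
$\Grade\vt=\lambda(\Theta\vec Y+\Grade\Theta)$, the definition of $\cD$ and
\eqref{i4} give
\[
\cD=\frac{2\mu}{\lambda}|\mathbb X|^2+2(\mu-\tilde\mu)\,\bD\vU:\mathbb X
+\Theta\kappa|\vec Y|^2+(\kappa-\lambda\tilde\kappa)\,\Grade\Theta\cdot\vec Y .
\]
By \eqref{m3},
\[
\frac\mu\lambda\ge c,\qquad|\mu-\tilde\mu|\le C|\vt-\Theta|,\qquad
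\kappa\ge c(1+\vt)^3,\qquad
|\kappa-\lambda\tilde\kappa|\le C(1+\vt)^2|\vt-\Theta| .
\]
Young's inequality therefore gives
\[
\cD\ge c|\mathbb X|^2+c(1+\vt)^3|\vec Y|^2-C(1+\vt)|\vt-\Theta|^2 .
\]
We have $\bD\vw=\mathbb X+(\lambda-1)\bD\vU$ and
$\Grade(\vt-\Theta)=\vt\vec Y+(\lambda-1)\Grade\Theta$. With \eqref{p3}, it
follows that
\begin{equation}\label{diss}
\cD\ge c\big(|\bD\vw|^2+|\Grade(\vt-\Theta)|^2+|\vec Y|^2\big)-C\cE .
\end{equation}
As in \cite{DCNP}, Korn's inequality reduces to an identity. We have
$\vw(\cdot,x_3)\in W^{1,2}_0(\omega)$ for a.a. $x_3$ and
$w_3\in W^{1,2}_0(\Omega)$. Two integrations by parts thus give
$\intO{\Grade\vw:(\Grade\vw)^T}=\|\Dive\vw\|_2^2$, whence
\begin{equation}\label{korn}
2\|\bD\vw\|_2^2=\|\Grade\vw\|_2^2+\tfrac13\|\Dive\vw\|_2^2
\ge c\|\vw\|_{W^{1,2}}^2 .
\end{equation}

Now insert (\ref{r1}--\ref{korn}) into \eqref{REI}. The factor
$\|\vw\|_{W^{1,2}}$ in \eqref{r3} and \eqref{r5} is absorbed by Young's
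inequality, and the term $C\eta_\ep\cI(\tau)$ in \eqref{r4} is absorbed for small
$\ep$. For a.a. $\tau$ we obtain
\begin{equation}\label{final}
\cI(\tau)+c\int_0^\tau\Big(\|\vw\|_{W^{1,2}}^2+\|\Grade(\vt-\Theta)\|_2^2
+\|\vec Y\|_2^2\Big)\dd t\le y(\tau),
\end{equation}
where
\[
y(\tau)=C\big(\cI(0)+\eta_\ep+\ep\big)+C\int_0^\tau\Lambda(\cI)\dd t .
\]
For each fixed $\ep$, $\cI\in L^\infty(0,T)$ by \eqref{w4} and \eqref{growth}.
So $y$ is positive and Lipschitz, and $y'\le C\Lambda(y)$. Consequently
\[
\int_{y(0)}^{y(T)}\frac{{\rm d}\xi}{\Lambda(\xi)}\le CT .
\]
Since $y(0)\to0$ and $1/\Lambda$ is not integrable at $0$, this forces
$y(T)\to0$. As $\|\vt-\Theta\|_2^2\le C\cI$, inequality \eqref{final} proves
\eqref{l1} and the first two limits in \eqref{l2}.

It remains to bound $\log\lambda=\log\vt-\log\Theta$ in $L^2$, its scaled
gradient being $\vec Y$. For small $\ep$ and a.a. $t$, the set
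$A=\{\lambda\ge\frac12\}$ satisfies
$|\Omega\setminus A|\le C\cI\le\frac12|\Omega|$. For such sets Poincar\'e's
inequality gives $\|v\|_2\le C(\|\nabla v\|_2+\|v\|_{L^2(A)})$. Apply this to
$v=\log\max\{\lambda,\delta\}$ and let $\delta\to0$. Since
$|\log\lambda|\le2|\lambda-1|$ on $A$, we get
\[
\|\log\lambda\|_{W^{1,2}}^2\le C\big(\|\vec Y\|_2^2+\cI\big).
\]
By \eqref{final} the right-hand side tends to zero in $L^1(0,T)$. This proves the
last limit in \eqref{l2}, and Theorem~\ref{main} follows.\qed

\begin{thebibliography}{99}

\bibitem{AF} R.~A. Adams, J.~J.~F. Fournier, {\it Sobolev Spaces}, 2nd ed.,
Academic Press, 2003.

\bibitem{BeFN} P.~Bella, E.~Feireisl, A.~Novotn\'y, Dimension reduction for
compressible viscous fluids, {\it Acta Appl. Math.} 134 (2014).

\bibitem{BrFN} J.~B\v rezina, E.~Feireisl, A.~Novotn\'y, Stability of strong
solutions to the Navier--Stokes--Fourier system, {\it SIAM J. Math. Anal.} 52
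(2020); arXiv:1802.01785.

\bibitem{BKM} J.~B\v rezina, O.~Kreml, V.~M\'acha, Dimension reduction for the
full Navier--Stokes--Fourier system, {\it J. Math. Fluid Mech.} 19 (2017);
arXiv:1608.02343.

\bibitem{CT} C.~Christoforou, A.~Tzavaras, Relative entropy for
hyperbolic-parabolic systems and application to the constitutive theory of
thermoviscoelasticity, {\it Arch. Ration. Mech. Anal.} 229 (2018);
arXiv:1603.08176.

\bibitem{D} C.~M. Dafermos, The second law of thermodynamics and stability,
{\it Arch. Ration. Mech. Anal.} 70 (1979).

\bibitem{DCNP} B.~Ducomet, M.~Caggio, \v S.~Ne\v casov\'a, M.~Pokorn\'y, The
rotating Navier--Stokes--Fourier--Poisson system on thin domains,
{\it Asymptot. Anal.} 109 (2018); arXiv:1606.01054.

\bibitem{DNPR} B.~Ducomet, \v S.~Ne\v casov\'a, M.~Pokorn\'y,
M.~A. Rodr\'{\i}guez-Bellido, Derivation of the Navier--Stokes--Poisson system
with radiation for an accretion disk, {\it J. Math. Fluid Mech.} 20 (2018);
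arXiv:1705.05905.

\bibitem{FNbook} E.~Feireisl, A.~Novotn\'y, {\it Singular Limits in
Thermodynamics of Viscous Fluids}, Birkh\"auser, 2009.

\bibitem{FN} E.~Feireisl, A.~Novotn\'y, Weak-strong uniqueness property for the
full Navier--Stokes--Fourier system, {\it Arch. Ration. Mech. Anal.} 204 (2012);
arXiv:1111.4256.

\bibitem{FN21} E.~Feireisl, A.~Novotn\'y, Navier--Stokes--Fourier system with
general boundary conditions, {\it Comm. Math. Phys.} 386 (2021);
arXiv:2009.08207.

\bibitem{GT} D.~Gilbarg, N.~S. Trudinger, {\it Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{MN} D.~Maltese, A.~Novotn\'y, Compressible Navier--Stokes equations on
thin domains, {\it J. Math. Fluid Mech.} 16 (2014).

\bibitem{St} E.~M. Stein, {\it Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\bibitem{Y} V.~I. Yudovich, Non-stationary flows of an ideal incompressible
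fluid, {\it Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963).

\end{thebibliography}
\end{document}
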